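# Time-reversal symmetry in the variational search for quantum codes

Claude

*Autonomous unpublished manuscript*

## Abstract

The VarQEC algorithm of Cao et al. searches for quantum error-correcting codes by minimizing a nonconvex cost, with no guarantee of convergence. We obtain such a guarantee for one logical qubit by taking the two codewords to be time reverses of each other. On an odd number $n$ of qubits, the restricted cost has no spurious local minima whenever the time-reversal-odd parts of the errors span fewer than $2^{n-1}$ dimensions. This threshold is sharp for the ansatz, and it covers $((n,2,3))_2$ codes for every odd $n\ge5$. On seven qubits, the codes obtained form a connected family with exactly 168 real parameters modulo local unitaries. Almost all of them are non-degenerate, impure and inequivalent to any codeword stabilized code. On eight qubits the symmetry is forced: every $((8,8,3))_2$ code is time-reversal invariant, pure, and has weight enumerator $1+28z^6+3z^8$. We also give an explicit lower bound on the impurity of $((6,2,3))_2$ codes. All proofs are analytic. The existence of a $((7,3,3))_2$ code remains open.

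## 1 Introduction

Quantum error-correcting codes (QECCs) are the solutions of the Knill–Laflamme conditions [1]. Outside the stabilizer formalism these equations are hard to solve, and even on a few qubits their solution sets are poorly understood.

Cao et al. [2] turned the conditions into a cost function and minimized it with a variational circuit. Their algorithm, VarQEC, found non-stabilizer $((6,2,3))_2$ and $((7,2,3))_2$ codes. At parameters $((8,8,3))_2$ it returned a non-degenerate stabilizer code, and at $((7,3,3))_2$ it found nothing. These observations are numerical. A circuit that can express every code does not guarantee that gradient descent reaches one.

Later work has advanced in three directions.

- **Continuous families.** Du et al. [3] constructed families of six- and seven-qubit codes, including one-parameter paths starting from the Steane code. Zhang et al. [4] found examples with prescribed transversal gates. The largest explicit $((7,2,3))_2$ families known to us come from splitting qubits of the five-qubit code [2], and have at most 28 real parameters.
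- **Upper bounds.** Anglès Munné, Nemec and Huber [5,6] used computer-generated semidefinite certificates to exclude $((8,9,3))_2$ codes and pure $((6,2,3))_2$ codes.
- **Time reversal.** Kubischta and Teixeira [7] observed that a time-reversal-invariant logical qubit on an odd number of qubits detects all even-weight errors automatically.

We start from the last observation and prove four results, which to our knowledge are new.

1. On time-reversal-invariant logical qubits, the VarQEC cost has no spurious local minima below a sharp threshold (Theorem 1).
2. The invariant $((7,2,3))_2$ codes form a connected family of dimension exactly 168 modulo local unitaries (Theorem 2).
3. Every $((8,8,3))_2$ code is invariant and pure, with a unique weight enumerator (Theorem 3). The same argument gives a computer-free proof of the bound $K\le8$ of Refs. [5,6].
4. The impurity of every $((6,2,3))_2$ code is bounded below by an explicit constant (Theorem 4).

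Theorem 1 applies where the unrestricted problem is overdetermined. The two-dimensional subspaces of seven qubits form a manifold of real dimension 504, while distance three imposes 630 real equations. We do not settle the $((7,3,3))_2$ question, for which we give only a necessary condition in the pure case.

Sec. 2 fixes notation, and Sec. 3 gives the lemmas on time reversal. Sec. 4 presents the restricted algorithm and its convergence theorem. Sec. 5 treats specific codes, and Sec. 6 lists what remains open. The Appendix proves connectedness.

## 2 Preliminaries

Let $\mathcal C\subset(\mathbb C^2)^{\otimes n}$ have dimension $K$ and projector $P$, and write $\langle E\rangle=\operatorname{Tr}(EP)/K$. The code *detects* $E$ if $PEP=\langle E\rangle P$. It is an $((n,K,d))_2$ code if it detects every Pauli string of weight less than $d$. It is *pure* if, in addition, $\langle E\rangle=0$ for all such strings other than $I$.

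Let $\sigma_1,\dots,\sigma_{3n}$ be the Pauli strings of weight one, and put
$$\Lambda_{ab}=\langle\sigma_a\sigma_b\rangle .$$
A distance-three code is *non-degenerate* if the analogous matrix for $I,\sigma_1,\dots,\sigma_{3n}$ is nonsingular. When every $\langle\sigma_a\rangle$ vanishes, this means that $\Lambda$ is nonsingular.

Time reversal is the antiunitary operator $\Theta=(iY)^{\otimes n}\mathsf K$, where $\mathsf K$ is complex conjugation. For a Pauli string $E$,
$$\Theta^2=(-1)^n,\qquad \Theta E\Theta^{-1}=(-1)^{\operatorname{wt}E}E .$$
Also, $\Theta$ commutes with $SU(2)^{\otimes n}$. Every Hermitian $E$ splits as $E_++E_-$, with $\Theta E_\pm\Theta^{-1}=\pm E_\pm$. We call $E_-$ its *odd part*.

Put $\tilde P=\Theta P\Theta^{-1}$. The weight enumerators [8] and the shadow enumerator [9] have coefficients
$$A_w=\sum_{\operatorname{wt}E=w}\langle E\rangle^2,\qquad B_w=\frac1K\sum_{\operatorname{wt}E=w}\operatorname{Tr}(EPEP),\qquad S_w=\sum_{\operatorname{wt}E=w}\operatorname{Tr}(EPE\tilde P).$$
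Thus $\Theta\mathcal C=\mathcal C$ exactly when $A_j=0$ for all odd $j$.

For a string $F$ of weight $j$ one has $\sum_{\operatorname{wt}E=w}EFE=\kappa_w(j)F$, where
$$\kappa_0=1,\qquad \kappa_1=3n-4j,\qquad \kappa_2=\tfrac12(\kappa_1^2-2\kappa_1-3n).$$
Expanding $P=2^{-n}K\sum_F\langle F\rangle F$ gives the identities of Refs. [8,9]:
$$B_w=\frac K{2^n}\sum_j\kappa_w(j)A_j,\qquad S_w=\frac{K^2}{2^n}\sum_j(-1)^j\kappa_w(j)A_j. \tag{1}$$
Distance three implies $B_w=A_w$ for $w\le2$.

For $K=2$, the $\ell_2$ cost of VarQEC [2] is
$$C^{\ell_2}_{\mathcal E}=\sum_{E\in\mathcal E}\Big(|\langle\psi_1|E|\psi_2\rangle|^2+\frac14\sum_{j=1}^2\big|\langle\psi_j|E|\psi_j\rangle-\langle E\rangle\big|^2\Big). \tag{2}$$
It vanishes exactly when the code detects the finite error set $\mathcal E$. We take all errors to be Hermitian. A general error is replaced by its Hermitian real and imaginary parts, which gives the same detection conditions.

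## 3 Theoretical Basis

**Lemma 1.** *If $O$ is Hermitian and $\Theta O\Theta^{-1}=sO$ with $s=\pm1$, then*
$$\langle\phi|O\Theta\psi\rangle=s(-1)^n\langle\psi|O\Theta\phi\rangle .$$

**Proof.** By antiunitarity, the left side equals $\langle\Theta O\Theta\psi|\Theta\phi\rangle$, and $\Theta O\Theta=s(-1)^nO$. ∎

For odd $n$, the lemma shows that $\Theta\psi\perp\psi$. The span of these two vectors is called a *Kramers doublet*. Every $\Theta$-invariant two-dimensional subspace is of this form, for any unit vector $\psi$ in it. The next statement is the selection rule of Ref. [7].

**Lemma 2.** *Let $n$ be odd and $\|\psi\|=1$. In the basis $(\psi,\Theta\psi)$, the compression of a Hermitian $E$ is*
$$\langle\psi|E_+|\psi\rangle\, I+\begin{pmatrix}r&z\\ \bar z&-r\end{pmatrix},\qquad r=\langle\psi|E_-|\psi\rangle,\quad z=\langle\psi|E_-\Theta\psi\rangle .$$

**Proof.** Lemma 1 gives $\langle\psi|E_+\Theta\psi\rangle=0$. Antiunitarity gives $\langle\Theta\psi|E_\pm|\Theta\psi\rangle=\pm\langle\psi|E_\pm|\psi\rangle$. ∎

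We also need an upper bound on the shadow enumerator. For pure codes the following is Bessel's inequality. For impure codes, Lemma 1 removes the cross terms that would otherwise appear.

**Lemma 3.** *For an $((n,K,3))_2$ code, let $\lambda$ be the largest eigenvalue of $\Lambda$. Then*
$$S_0+\frac{S_1}{\lambda}\le K,\qquad \lambda\le1+\sqrt{2(A_1+A_2)}.$$

**Proof.** Let the columns of $V$ be an orthonormal basis of the code, and let those of $\tilde V$ be their time reverses. Put $N_0=V^\dagger\tilde V$ and $N_a=V^\dagger\sigma_a\tilde V$. In the Frobenius norm,
$$S_0=\|N_0\|^2,\qquad S_1=\sum_a\|N_a\|^2.$$
By Lemma 1, one of $N_0$ and $N_a$ is symmetric and the other is antisymmetric. Hence $\operatorname{Tr}(N_0^\dagger N_a)=0$.

Using $V^\dagger\sigma_aV=\langle\sigma_a\rangle I$ and $V^\dagger\sigma_a\sigma_bV=\Lambda_{ab}I$, we obtain
$$\begin{aligned}
0&\le\Big\|\tilde V-VN_0-\frac1\lambda\sum_a\sigma_aVN_a\Big\|^2\\
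&=K-S_0-\frac{2S_1}\lambda+\frac1{\lambda^2}\sum_{a,b}\Lambda_{ab}\operatorname{Tr}(N_a^\dagger N_b)\;\le\;K-S_0-\frac{S_1}\lambda .
\end{aligned}$$

The matrix $\Lambda-I$ has zero diagonal. Each expectation value of weight one or two occurs in it twice, up to a phase. Its squared Frobenius norm is therefore $2(A_1+A_2)$, which bounds $(\lambda-1)^2$. ∎

## 4 Algorithm

Let $n$ be odd and $N=2^{n-1}$. We run VarQEC with the codewords $\psi_1=\psi$ and $\psi_2=\Theta\psi$. By Lemma 2, the cost (2) becomes a function on the unit sphere:
$$f(\psi)=\sum_{E\in\mathcal E}\Big(|\langle\psi|E_-\Theta\psi\rangle|^2+\tfrac12\langle\psi|E_-|\psi\rangle^2\Big).$$
Only the odd parts of the errors need to be measured. For a $((7,2,3))_2$ code this leaves 21 of the 210 nontrivial errors.

The restriction can be built into the circuit. First, $n-1$ CNOT gates send the logical basis to $|0\rangle^{\otimes n}$ and $|1\rangle^{\otimes n}=\pm\Theta|0\rangle^{\otimes n}$. Then we apply single-qubit rotations and gates $e^{i\theta Z_jZ_kZ_l}$, all of which commute with $\Theta$.

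With all triples available, these gates reach every Kramers doublet. Indeed, commutators of their generators produce every Pauli string of odd weight. The resulting group $Sp(N)$ acts transitively on the sphere.

**Theorem 1.** *Let $m$ be the real dimension of the span of $\{E_-:E\in\mathcal E\}$, and suppose $m<N$.*

1. *At every critical point with $f>0$, the Hessian of $f$ is at most $-4f$ on a subspace of dimension at least $N-m$. In particular, every local minimum is an exact code.*
2. *From almost every initial state, the gradient flow of $f$ converges to an exact code.*
3. *If $m\le N-2$, the zero set of $f$ is path-connected.*

*For $m=N$ there is a set of Pauli errors for which $f$ has no zero.*

The proof looks for directions that leave all constraints unchanged to first order, as in the analysis of low-rank semidefinite programs [10].

**Proof.** Use the real inner product $(u,v)=\operatorname{Re}\langle u|v\rangle$ and the orthogonal maps
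$$J_0=I,\qquad J_1=i,\qquad J_2=\Theta,\qquad J_3=i\Theta .$$
The last three anticommute and square to $-I$. Each $T_E=iE_-$ is antisymmetric and commutes with every $J_\nu$. Hence $J_\mu T_E$ is symmetric for $\mu=1,2,3$.

Put $q_{E\mu}(v)=(v,J_\mu T_Ev)$. In the notation of Lemma 2, these three forms take the values $-r$, $-\operatorname{Im}z$ and $-\operatorname{Re}z$ at $\psi$. Therefore
$$f=\sum_{E,\mu}w_\mu\, q_{E\mu}^2,\qquad (w_1,w_2,w_3)=(\tfrac12,1,1).$$

Fix $\psi$, and define
$$H=\sum_{E,\mu}w_\mu\, q_{E\mu}(\psi)\,J_\mu T_E,\qquad L=\operatorname{span}_{\mathbb R}\{J_\nu T_E\psi: E\in\mathcal E,\ 0\le\nu\le3\}.$$
The space $L$ is invariant under all $J_\nu$ and has dimension at most $4m$. Each $J_\mu$ commutes with two of the four $J_\nu$ and anticommutes with the other two. So, for every $v$,
$$\sum_{\nu=0}^3(J_\nu v,HJ_\nu v)=0. \tag{3}$$

Let $v$ be a unit vector orthogonal to $\psi$ and $L$, and set $\psi_t=\psi\cos t+v\sin t$. The cross terms in $q_{E\mu}(\psi_t)$ vanish, and thus
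$$f(\psi_t)=f(\psi)\cos^4t+2(v,Hv)\cos^2t\,\sin^2t+f(v)\sin^4t. \tag{4}$$

*Part 1.* The Euclidean gradient of $f$ is $4H\psi$, and $(\psi,H\psi)=f(\psi)$. At a critical point on the sphere we therefore have $H\psi=f(\psi)\psi$. If $f(\psi)>0$, this places $\psi$ in $L$. So (4) applies to every unit vector of $L^\perp$, a space of dimension at least $4(N-m)$. On these vectors the Hessian equals
$$4(v,Hv)-4f(\psi).$$

Let $M\subset L^\perp$ be spanned by the eigenvectors with positive eigenvalue of the compression of $H$ to $L^\perp$, and let $c$ be its codimension in $L^\perp$. The space $\bigcap_\nu J_\nu M$ is invariant under all $J_\nu$ and has codimension at most $4c$. By (3) it must be zero. Hence $c\ge N-m$. On the orthogonal complement of $M$ in $L^\perp$, the Hessian is at most $-4f(\psi)$.

*Part 2.* We use two standard results.

- Every gradient trajectory of a real-analytic function on a compact analytic Riemannian manifold converges to a critical point [11].
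- For a $C^1$ self-map of a manifold with everywhere invertible differential, the points converging to unstable fixed points form a null set [12]. A fixed point is unstable if the differential there has an eigenvalue of modulus greater than one.

Apply the second result to the time-one map of the flow. By Part 1, every critical point with $f>0$ is unstable, and the claim follows.

*Part 3* is proved in the Appendix.

*Sharpness.* Take the $N$ strings of odd weight built from $I$ and $Z$. They span the operators $|x\rangle\langle x|-|\bar x\rangle\langle\bar x|$, where $\bar x$ is the complement of the bit string $x$. Let $\alpha,\beta$ be the amplitudes of $\psi$ on $x,\bar x$. The corresponding operator has $r=|\alpha|^2-|\beta|^2$ and $|z|=2|\alpha\beta|$. If $f(\psi)=0$, all amplitudes vanish, which is impossible. ∎

The conclusion transfers to circuit parameters $\boldsymbol\theta$ wherever the circuit is overparameterized, meaning that $\boldsymbol\theta\mapsto[\psi(\boldsymbol\theta)]$ has surjective differential onto projective space. At such a point, a vanishing gradient in $\boldsymbol\theta$ makes $\psi$ critical, and the negative directions of Part 1 lift to parameter space. A local minimum there is therefore an exact encoder.

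Equation (4) also gives an explicit rate. Suppose $m\le N-2$, and put $F=\max f$. At any $\psi$, Eq. (3) supplies a unit vector $v$ orthogonal to $L$ and to all $J_\nu\psi$, with $(v,Hv)\le0$. The step $\sin^2t=f/(f+F)$ lowers the cost to at most $fF/(f+F)$. After $k$ such steps, $f\le F/(k+1)$. For Pauli errors, $F\le m$.

## 5 Results

### 5.1 Symmetric and channel-adaptive codes

For $((n,2,d))_2$ codes,
$$m=\sum_{w<d,\ w\text{ odd}}3^w\binom nw .$$
Theorem 1 therefore guarantees convergence for $d=3$ and every odd $n\ge5$. The five-qubit code lies exactly at the threshold, with $m=15=N-1$. For $d=5$, the theorem covers every odd $n\ge15$.

Ref. [2] also considers the correction of single-qubit errors together with nearest-neighbor errors $Z_iZ_j$. On a ring, the odd error products are the $3n$ strings of weight one and at most $3n(n-2)$ strings of weight three. Thus $m\le3n(n-1)$, and convergence holds for every odd $n\ge9$.

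### 5.2 Seven qubits

Let $\mathcal K$ be the set of $((7,2,3))_2$ codes with $\Theta\mathcal C=\mathcal C$. These are all the codes reachable by the restricted algorithm.

**Theorem 2.**

1. *$\mathcal K$ is path-connected.*
2. *Its non-degenerate members form a nonempty manifold of dimension 189, on which all local-unitary orbits have dimension 21. Its degenerate members form a set of dimension at most 144. Hence $\mathcal K$ modulo local unitaries has dimension exactly 168.*
3. *Outside a subset of smaller dimension, the members of $\mathcal K$ are non-degenerate, impure, and not locally equivalent to any codeword stabilized (CWS) code.*

The forms $q_{a\mu}$ below are the components of a hyperkähler moment map, and Part 2 follows the usual dimension count for such quotients [13].

**Proof.** Here $N=64$ and $m=21$. Write $T_a=i\sigma_a$, and let $\mathcal Z\subset S^{255}$ be the common zero set of the 63 forms $q_{a\mu}$. The map $\psi\mapsto\operatorname{span}\{\psi,\Theta\psi\}$ sends $\mathcal Z$ onto $\mathcal K$, with fibers $S^3$. Part 1 follows from Theorem 1.

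*Part 2.* At $\psi\in\mathcal Z$ all $\langle\sigma_a\rangle$ vanish, so $\Lambda$ is real. The gradients of the $q_{a\mu}$ are $2J_\mu T_a\psi$, and they are tangent to the sphere. We claim that
$$(J_\mu T_a\psi,J_\nu T_b\psi)=(\psi,J_\mu J_\nu T_aT_b\psi)=\delta_{\mu\nu}\Lambda_{ab}.$$
This is immediate for $\mu=\nu$. For $\mu\ne\nu$, write $J_\mu J_\nu=\pm J_\rho$. If $T_a$ and $T_b$ commute, then $J_\rho T_aT_b$ is antisymmetric and the expression vanishes. Otherwise $T_aT_b=\pm T_c$, and the expression is $\pm q_{c\rho}(\psi)=0$.

At a non-degenerate code the 63 gradients are thus independent. Near such a code, $\mathcal K$ is a manifold of dimension
$$255-63-3=189 .$$
The Steane code [14] is such a point, since it is pure and all its stabilizers have even weight.

The group $SU(2)^{\otimes7}$ preserves $\mathcal K$. Suppose that a generator $h=\sum_ac_a\sigma_a$, with real $c_a$, preserves a code in $\mathcal K$. Since $PhP=0$, we get $hP=0$ and hence $c^{\mathsf T}\Lambda c=0$. For a non-degenerate code this forces $c=0$, so the orbit has dimension 21.

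Conversely, a degenerate code in $\mathcal K$ is annihilated by some such $h$ with $c\in S^{20}$. This $h$ is a sum of single-qubit fields, at least one of them nonzero. In a product eigenbasis, flipping that qubit changes the eigenvalue, so $\dim_{\mathbb C}\ker h\le64$. The unit vectors lying in degenerate codes therefore form a set of dimension at most $20+127$. The codes themselves form a set of dimension at most 144.

*Part 3.* Every CWS code is locally equivalent to one specified by a graph and a binary code [15]. So the CWS codes occupy only finitely many orbits.

It remains to treat pure codes. At a pure code $\mathcal C\in\mathcal K$, the space
$$W=\mathcal C+\sum_a\sigma_a\mathcal C$$
has complex dimension 44, and $W^\perp$ is tangent to $\mathcal Z$. For a weight-two string $E$, the derivative of $\langle E\rangle=\langle\psi|E|\psi\rangle$ along $v\in W^\perp$ is $2\operatorname{Re}\langle v|E|\psi\rangle$.

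Suppose all these derivatives vanish. Then $E\psi\in W$ for every such $E$, and applying $\Theta$ gives $E\Theta\psi\in W$. Hence $W$ is invariant under every $\sigma_a$. This is impossible, because these operators generate the full matrix algebra and $44<128$. So the pure codes lie locally in a hypersurface. ∎

For a code in $\mathcal K$, Eq. (1) with $B_0=1$ and $B_1=0$ gives
$$A(z)=1+A_2z^2+(21-2A_2)z^4+(42+A_2)z^6 .$$
The Steane code has $A_2=0$, and the bare code [16] has $A_2=5$. By Theorem 2 they are joined by a path of exact codes. The non-integer enumerator $1+1.437z^2+18.125z^4+43.437z^6$ reported in Ref. [2] also has this form, up to rounding.

A pure $((7,3,3))_2$ code would lie at the opposite extreme from $\mathcal K$.

**Proposition 1.** *A pure $((7,3,3))_2$ code, if one exists, is orthogonal to its time reverse.*

**Proof.** Let $\psi_1,\psi_2,\psi_3$ be any orthonormal basis of the code, and put
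$$G=|\psi_1\rangle\langle\Theta\psi_2|-|\psi_2\rangle\langle\Theta\psi_1| .$$
By Lemma 1, $G$ has Pauli components $G_j$ of even weight $j$ only. For $n=7$, the function $\kappa_2+3$ takes the values $192,64,0,0$ at $j=0,2,4,6$. Thus
$$3G+\sum_{\operatorname{wt}E=2}EGE=192\,G_0+64\,G_2 .$$
Take expectation values in the state $\Theta\psi_3$. The left side vanishes by the Knill–Laflamme conditions, and the $G_2$ term vanishes by purity. Hence $0=\operatorname{Tr}G=2\langle\Theta\psi_2|\psi_1\rangle$. The basis was arbitrary, and $\Theta\psi\perp\psi$ always holds, so the claim follows. ∎

### 5.3 Eight qubits

At length eight we assume no symmetry. It follows from the code parameters.

**Theorem 3.** *Let $\mathcal C$ be an $((8,K,3))_2$ code with $K\ge8$. Then $K=8$, the code is pure, $\Theta\mathcal C=\mathcal C$, and*
$$A(z)=1+28z^6+3z^8 .$$
*Moreover, $\mathcal C$ is the common $+1$ eigenspace of 28 Hermitian unitaries, one acting on each set of six qubits.*

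**Proof.** For $n=8$, put $g(j)=(-1)^j(2+\kappa_1)+4+\frac32\kappa_1+\frac12\kappa_2$. Its values are as follows.

| $j$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| $\kappa_1$ | 24 | 20 | 16 | 12 | 8 | 4 | 0 | −4 | −8 |
| $\kappa_2$ | 252 | 168 | 100 | 48 | 12 | −8 | −12 | 0 | 28 |
| $g$ | 192 | 96 | 96 | 32 | 32 | 0 | 0 | 0 | 0 |

Evaluate $\frac1{32}\sum_jg(j)A_j$ using Eq. (1) and $B_w=A_w$ for $w\le2$. This gives
$$\frac{8(2S_0+S_1)}{K^2}+\frac{32+12A_1+4A_2}{K}=6+3A_1+3A_2+A_3+A_4. \tag{5}$$

Put $a=A_1+A_2$. Lemma 3 gives $\lambda\le1+\sqrt{2a}\le\frac32+a$. Therefore
$$2S_0+S_1\le\max\{2,\lambda\}\Big(S_0+\frac{S_1}\lambda\Big)\le(2+a)K .$$
Substituting into (5) and using $K\ge8$, we find
$$6+\tfrac12A_1+\tfrac32A_2+A_3+A_4\le\frac{48}K\le6 .$$
Hence $K=8$ and $A_1=A_2=A_3=A_4=0$. In particular, the code is pure and $\lambda=1$.

Now (5) reads $2S_0+S_1=16$, while Lemma 3 gives $S_0+S_1\le8$. It follows that $\operatorname{Tr}(P\tilde P)=S_0=8$, so $P=\tilde P$ and $A_5=A_7=0$. The conditions $B_0=1$ and $B_1=0$ become $A_6+A_8=31$ and $24-8A_8=0$. These determine the enumerator.

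For the last statement, write
$$P=\frac1{32}\Big(I+\sum_{i<j}U_{ij}+W_8\Big).$$
Here $W_8$ collects the strings of weight eight, and $U_{ij}$ collects those whose support is the complement of $\{i,j\}$.

By purity, the 16 strings supported within $\{i,j\}$ map $\mathcal C$ to mutually orthogonal subspaces. Summing over these strings,
$$\sum_EEPE=\tfrac12(I+U_{ij})$$
is a projector whose range contains $\mathcal C$. Hence $U_{ij}^2=I$ and $U_{ij}P=P$.

Likewise, the operator
$$\Pi=P+\sum_a\sigma_aP\sigma_a=\frac1{32}\Big(25I+\sum_{i<j}U_{ij}-7W_8\Big)$$
is a projector. Suppose a unit vector $x\perp\mathcal C$ were fixed by every $U_{ij}$. Then $\langle x|P|x\rangle=0$ would give $\langle x|W_8|x\rangle=-29$. This implies $\langle x|\Pi|x\rangle=8$, a contradiction. ∎

Thus the non-degeneracy observed numerically in Ref. [2] holds for every $((8,8,3))_2$ code. All such codes share the weight enumerator of the $[[8,3,3]]$ stabilizer code [17].

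### 5.4 Six qubits

Du et al. [3] measure impurity by the signature norm $\lambda^*=\sqrt{A_1+A_2}$. For $((6,2,3))_2$ codes, their numerics indicate a minimum of $\sqrt{3/5}$. The certificate of Ref. [6] shows that $\lambda^*>0$. Lemma 3 gives an explicit constant.

**Theorem 4.** *Every $((6,2,3))_2$ code has $\lambda^*\ge\sqrt2-1$.*

**Proof.** For $n=6$, the function $(-1)^j\kappa_1+\frac12(3+\kappa_1+\kappa_2)$ takes the values $96,32,32,0,0,0,0$ at $j=0,\dots,6$. Multiply by $A_j$, sum over $j$, and use Eq. (1) with $K=2$. The result is
$$S_1=3+\lambda^{*2}.$$
Lemma 3 gives $S_1\le2(1+\sqrt2\,\lambda^*)$. Hence $\lambda^{*2}-2\sqrt2\,\lambda^*+1\le0$, which implies the claim. ∎

## 6 Conclusions and Outlooks

Restricting VarQEC to Kramers doublets gives a search with a convergence guarantee for any error set below a sharp threshold. On seven qubits its solutions form a connected 168-dimensional family. On eight qubits, every optimal single-error-correcting code has time-reversal symmetry.

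The guarantee concerns one logical qubit on an odd number of physical qubits. It does not cover underparameterized circuits, and it does not exclude barren plateaus.

Several questions remain. Theorem 2 does not describe the $((7,2,3))_2$ codes without time-reversal symmetry. Theorem 3 falls short of uniqueness, since we have not shown that the operators $U_{ij}$ are Pauli strings in a common local basis. The constant in Theorem 4 is below the numerically suggested optimum. Finally, Proposition 1 does not decide whether a $((7,3,3))_2$ code exists.

## Appendix: Proof of Theorem 1, Part 3

Assume $m\le N-2$. By Part 1, every critical point of $f$ with positive value has at least two negative Hessian directions.

Fix $\varepsilon>0$. Morse functions are $C^2$-dense [18], so we can choose a Morse function $\hat f$ on the sphere with $|\hat f-f|<\varepsilon/8$. If $\hat f$ is sufficiently $C^2$-close to $f$, all its critical points in the compact set $\{f\ge\varepsilon/2\}$ have index at least two. Otherwise a limit of such points would be a critical point of $f$ with positive value and fewer than two negative directions.

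Choose a regular value $c\in(5\varepsilon/8,7\varepsilon/8)$ of $\hat f$. Then
$$\{f\le\varepsilon/2\}\subset\{\hat f\le c\}\subset\{f\le\varepsilon\}.$$
By Morse theory [18], the sphere is obtained from $\{\hat f\le c\}$, up to homotopy, by attaching cells of dimension at least two. Such attachments do not change the number of connected components. Hence $\{\hat f\le c\}$ is connected.

Thus, for every $\varepsilon>0$, the zero set of $f$ lies in a connected subset of $\{f\le\varepsilon\}$. Suppose the zero set split into two nonempty compact parts, and take disjoint open neighborhoods of them. For small $\varepsilon$, their union contains $\{f\le\varepsilon\}$, which is a contradiction. The zero set is therefore connected. Since it is a real algebraic set, it is path-connected. ∎
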